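\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\newtheorem{notation}[theorem]{\bf Notation}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\go}{\mathfrak}
\newcommand{\gt}{\widetilde{\mathfrak g}}
\newcommand{\St}{\widetilde{\Sigma}}
\newcommand{\cD}{\mathcal D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}

\begin{document}

\title[Orbits in $p$-adic 3-graded Lie algebras]{A short proof of the classification of orbits\\ for a class of $p$-adic graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\it Let $\gt=V^-\oplus\go g\oplus V^+$ be a regular graded Lie algebra over a non dyadic $p$-adic field, and let $G$ be the associated Levi subgroup of the adjoint group. Harinck and Rubenthaler determined the $G$-orbits in $V^+$ by listing these graded algebras and working through the list. We give a short proof of their complete classification. When the long restricted roots have multiplicity one, Gauss elimination and a norm computation in a torus replace the list. Only three families of matrix spaces are examined directly. The open orbits of the minimal $\sigma$-split parabolic subgroup follow at once.}

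\medskip
\noindent AMS classification: 11S90, 17B70, 20G25

{\small\def\contentsname{Table of Contents}\tableofcontents}

\section*{Introduction}

The aim of this paper is to give a short proof of the classification of orbits on which P.~Harinck and H.~Rubenthaler base their theory of local zeta functions (\cite{HR}, \cite{HR2}).

Let $F$ be a finite extension of $\mathbb Q_p$, $p\neq2$. We consider a reductive Lie algebra over $F$ with a grading
$$\gt=V^-\oplus\go g\oplus V^+,$$
such that $V^+$ is an absolutely irreducible $\go g$-module and the grading element belongs to an $\go{sl}_2$-triple. The centralizer $G$ of this element in the adjoint group acts on $V^+$. Each orbit has a rank, and there are between one and five orbits of each rank, depending on two root multiplicities $\ell$ and $e$. Theorem \ref{th-main} describes all the orbits, open or not, by invariants and by representatives. It contains Theorems 3.6.3, 3.7.1, 3.8.8, 3.8.9, 3.8.10 and 3.9.8 of \cite{HR}.

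In section \ref{sec-structure} we write the elements of $V^+$ as ``matrices'' by means of orthogonal long roots $\lambda_1,\dots,\lambda_n$, and we diagonalize them. In section \ref{sec-orbits} we decide when two diagonal elements are conjugate. For $\ell=1$, which covers all the algebras outside two families, this rests on two observations.

The first one gives the action of the group $L$ which rescales the diagonal entries. If $e=0$, the $\lambda_i$ are part of a basis of the root system, so the split torus rescales the entries independently. The cases $e=2$ and $e=4$ become the case $e=0$ over a quadratic extension, and one returns to $F$ by taking a norm. For odd $e$ the coroots and the homotheties suffice. The second observation is that, outside the symplectic case, the possible pivots of a $2\times2$ block include the non zero values of a quadratic form in at least three variables. Any two invertible blocks therefore have a common pivot, and only the determinant survives.

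Section \ref{sec-P} derives the open orbits of the parabolic subgroup $P$ (Theorem 4.3.6 of \cite{HR}).

No result of \cite{HR} is used. We rely on the basic theory of reductive groups and on textbook facts about quadratic forms over $F$. We also consult Tits' tables once, to name the two families with $\ell>1$. We do not need the descent of \cite{HR}, its table of thirteen families, or any model of the orthogonal algebras, of the outer forms of type $A$, or of $E_7$.

Several ingredients are classical. Orthogonal long roots and reduction to the diagonal appear in \cite{MRS}, \cite{RRS}, \cite{BR} and \cite{HR}; in Jordan theory the corresponding tool is the Peirce decomposition (\cite{Lo}), where the composition identity of Lemma \ref{lem-comp} is also well known. The forms $q_{ij}$ were introduced in this setting by I.~Muller, who first studied the orbits for $\ell=1$ (\cite{Mu}), and who also reduced $P$-orbits to $L$-orbits (\cite{Mu2}). Looking for a common value is the usual way to classify $p$-adic quadratic forms (\cite{Ser}, Chap.~IV). The case $\ell=3$ amounts to a theorem of T.~Tsukamoto (\cite{Ts}), of which we include a proof. Finally, Lemma \ref{lem-norm} is an easy case of the norm principle (see \cite{BM}), proved by a device familiar from groups which split over a quadratic extension (\cite{PR}, Chap.~6). Our contribution is the uniform argument of sections \ref{sub-L} and \ref{sub-l1}, and the shortening of the whole proof which it allows.

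\section{3-graded Lie algebras}\label{sec-structure}

\subsection{Setting and standard facts}\label{sub-setting}\hfill

A {\it regular graded Lie algebra} is a reductive Lie algebra $\gt$ over $F$, together with an element $H_0$, such that:
\begin{itemize}
\item[$({\bf H_1})$] $\gt$ is the sum of the eigenspaces $V^-$, $\go g$, $V^+\neq0$ of $\ad H_0$ for the eigenvalues $-2$, $0$, $2$;
\item[$({\bf H_2})$] the $\go g$-module $V^+$ is absolutely irreducible;
\item[$({\bf H_3})$] there is an $\go{sl}_2$-triple $(I^-,H_0,I^+)$.
\end{itemize}
Bold letters denote algebraic groups, and ordinary letters their groups of $F$-points. Let $\mathbf G$ be the centralizer of $H_0$ in the adjoint group of $\gt$. By $({\bf H_2})$, over $\overline F$ the space $V^+$ lies in a single simple ideal. This ideal is defined over $F$ and contains $V^-$ and $H_0$, and the other factors of the adjoint group act trivially on it. So {\it we assume that $\gt$ is absolutely simple}. Then $\go g$ acts faithfully on $V^+$.

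Let $\go a$ be a maximal split abelian subalgebra containing $H_0$, and let $\St$ be the root system of $(\gt,\go a)$. It is irreducible, and ``long'' will mean ``of maximal length''. We use the following facts (\cite{Bo}, \S\S18, 20, 21; \cite{Sel}, Chap.~I). The centralizer in $\mathbf G$ of a subset of $\go a$ is connected and reductive, and its $F$-points are Zariski dense. The reflections in the roots of $\go g$ are induced by elements of $G$. Every non zero $x\in\gt^\mu$ belongs to an $\go{sl}_2$-triple $(y,H_\mu,x)$, where $y\in\gt^{-\mu}$ and $H_\mu$ is the coroot. Since we work in the adjoint group, every $H\in\go a$ on which the roots take integer values defines a cocharacter $t\mapsto t^H$ of $\mathbf G$, acting on $\gt^\mu$ by $t^{\mu(H)}$.

Let $\pi$ be a uniformizer of $F$, let $u$ be a non square unit, and let $\HH$ be the quaternion division algebra over $F$. Besides Witt's theorems we use the following (\cite{Lam}, Chap.~VI, \S2).
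\begin{itemize}
\item[(Q1)] $F^{*2}$ is open and $F^*/F^{*2}=\{1,u,\pi,u\pi\}$. The norms from a quadratic extension form a subgroup of index $2$.
\item[(Q2)] A non degenerate quadratic form of dimension $\geq3$ represents all four square classes, unless it is anisotropic of dimension $3$, in which case it represents three of them.
\item[(Q3)] The similarity classes of anisotropic forms are the seven classes of
$$0,\quad\langle1\rangle,\quad\langle1,-v\rangle\ \ (v=u,\pi,u\pi),\quad\langle1,-u,-\pi\rangle,\quad\langle1,-u,-\pi,u\pi\rangle .$$
Those of dimension $2$ and $4$ are the norm forms of the quadratic extensions and of $\HH$.
\end{itemize}

\subsection{Orthogonal long roots}\hfill

Let $\Phi$ be the set of roots occurring in $V^+$. We fix any maximal family $\lambda_1,\dots,\lambda_n$ of pairwise orthogonal long roots in $\Phi$. We set $h_i=H_{\lambda_i}$ and $\go a^0=\bigoplus Fh_i$, and we let $(\eta_i)$ be the basis dual to $(h_i)$. For $i\ne j$ the vectors $\lambda_i\pm\lambda_j$ are too long to be roots, so $\go{sl}_2$-triples attached to distinct $\lambda_i$ commute.

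\begin{lemma}\label{lem-peirce}
One has $H_0=h_1+\dots+h_n$. The non zero weights of $\go a^0$ in $\gt$ are among the $\pm\eta_i\pm\eta_j$, and the weight space of $2\eta_i$ is $\gt^{\lambda_i}$.
\end{lemma}

\begin{proof}
Put $h=\sum h_i$ and let $\mu\in\Phi$. As $\mu+\lambda_i$ is not a root, $\mu(h_i)\ge0$. The product of the reflections in the $\lambda_i$ sends $\mu$ to a root whose value at $H_0$ is $2-2\mu(h)$, so $\mu(h)\le2$. Order the roots lexicographically, beginning with their values at $H_0$ and at $-h$. The highest root is long, lies in $\Phi$, and minimizes $\mu(h)$ on $\Phi$. Our family being maximal, this minimum is not $0$. So the eigenvalues of $h$ on $V^+$ lie in $\{1,2\}$.

Let $X=\sum x_i$ with $0\ne x_i\in\gt^{\lambda_i}$. It belongs to a triple $(Y,h,X)$. Since $V^+$ has positive weights, $[\go g,X]=V^+$. The same holds for $I^+$, so $X$ and $I^+$ both lie in the open orbit of $\mathbf G(\overline F)$. Hence $(\ad X)^2$, like $(\ad I^+)^2$, maps $V^-$ onto $V^+$. It raises the eigenvalues of $h$ by $4$, so $h$ acts by $2$ on $V^+$, and $h=H_0$.

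For any root $\mu$, the reflections in the $\lambda_i$ change the signs of the $\mu(h_i)$ independently. Thus $\sum|\mu(h_i)|$ is the value of a root at $H_0$, and equals $0$ or $2$. Finally $\mu(h_i)=2$ forces $\mu=\lambda_i$, because $\lambda_i$ is long.
\end{proof}

Let $V_{ij}$, $\go g_{ij}$ ($i\neq j$) and $\go l$ be the weight spaces of $\eta_i+\eta_j$, $\eta_i-\eta_j$ and $0$. Then
$$V^+=\bigoplus_{i\le j}V_{ij},\qquad \go g=\go l\oplus\bigoplus_{i\ne j}\go g_{ij},\qquad V_{ii}=\gt^{\lambda_i}.$$
For $i\ne j$ and $0\neq x\in V_{jj}$, the representation theory of $\go{sl}_2$ shows that
\begin{equation}\label{eq-bij}
\ad x:\go g_{ij}\longrightarrow V_{ij}\quad\text{is bijective.}
\end{equation}
For $I\subset\{1,\dots,n\}$ put $V_I=\sum_{i,j\in I}V_{ij}$. Let $\mathbf G_I$ be the centralizer in $\mathbf G$ of the $h_s$, $s\notin I$; its Lie algebra is $\go g_I=\go l+\sum_{i,j\in I}\go g_{ij}$. We write $\mathbf L=\mathbf G_\emptyset$ for the centralizer of $\go a^0$.

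\begin{lemma}\label{lem-irr}
{\rm(1)} For $I\ne\emptyset$, the $\go g_I$-module $V_I$ is absolutely irreducible.

{\rm(2)} For $i\ne j$, some element of $G_{\{i,j\}}$ normalizes $\go a$ and exchanges $\lambda_i$ and $\lambda_j$.
\end{lemma}

\begin{proof}
(1) The element $\sum_{s\notin I}s\,h_s$ has centralizer $\go g_I$ in $\go g$, and $V_I$ is its lowest eigenspace in $V^+$. By the Poincar\'e--Birkhoff--Witt theorem, a $\go g_I$-submodule $W$ of $V_I$ generates a $\go g$-module whose intersection with $V_I$ is $W$. This remains true over $\overline F$, and $({\bf H_2})$ applies.

(2) By (1) and \eqref{eq-bij}, $V_{ij}\ne0$. Let $\mu$ be a root occurring in it. Reflecting $\mu$, we see that $\alpha=\lambda_i-\mu$ and $\beta=\mu-\lambda_j$ are roots of the same length which occur in $\go g_{ij}$. They are orthogonal to $\lambda_i+\lambda_j$ and to the other $\lambda_s$, and $\alpha+\beta=\lambda_i-\lambda_j$. Hence $\beta(H_\alpha)=2\lambda_i(H_\alpha)-2$ is even, so $\beta=\alpha$ or $\beta\perp\alpha$. Take the reflection $s_\alpha$ in the first case and $s_\alpha s_\beta$ in the second.
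\end{proof}

\begin{notation}
By (2), the integers $\ell=\dim V_{ii}$, $d=\dim V_{ij}$ and $e=\dim\gt^{(\lambda_i+\lambda_j)/2}$ do not depend on $i\neq j$. If $n=1$ we set $d=e=0$. (In \cite{HR} a particular family of roots is chosen, $n$ is called $k+1$, and our index $i$ becomes $n-i$.)
\end{notation}

\subsection{Reduction to the diagonal}\hfill

\begin{lemma}[Elimination]\label{lem-gauss}
Let $i\in I$ and $X\in V_I$. Suppose that the component $x$ of $X$ in $V_{ii}$, called the pivot, is not zero. Then there is $Z\in\bigoplus_{j\in I\setminus\{i\}}\go g_{ji}$, depending rationally on $X$, such that $e^{\ad Z}X\in x+V_{I\setminus\{i\}}$. Moreover $e^{\ad Z}$ is the identity on $V_{ss}$ for $s\ne i$.
\end{lemma}

\begin{proof}
Write $X=x+X'+X''$ according to the eigenvalues $2,1,0$ of $h_i$. By \eqref{eq-bij} there is a unique $Z$ with $[Z,x]=-X'$. It has the required properties, because $\ad Z$ lowers these eigenvalues by $1$.
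\end{proof}

Put $V_r=V_{\{1,\dots,r\}}$, let $Q_r$ be the stabilizer of $V_r$ in $G$, and set
$$\cD_r=\{x_1+\dots+x_r\mid 0\ne x_i\in V_{ii}\},\qquad\cD_0=\{0\}.$$

\begin{prop}\label{prop-diag}
Every $G$-orbit in $V^+$ meets $\cD_r$ for exactly one $r$, called its rank. The orbit is open if and only if $r=n$. If $g\in G$ maps an element of $\cD_r$ into $\cD_r$, then $g\in Q_r$.
\end{prop}

\begin{proof}
Suppose that the orbit meets $\cD_{i-1}+X$, with $0\neq X\in V_I$ and $I=\{i,\dots,n\}$. The group $G_I$ preserves $\cD_{i-1}$ and acts irreducibly on $V_I$, so we may assume that $X$ has a non zero component in $V_{ii}$. By elimination the orbit meets $\cD_i+V_{I\setminus\{i\}}$. Induction gives the existence of $r$.

An element $X\in\cD_r$ belongs to a triple $(Y,h_1+\dots+h_r,X)$ whose weights are $\le2$ and whose weight space of weight $2$ is $V_r$. Hence $V_r=(\ad X)^2\gt$. This proves the uniqueness of $r$ and the last assertion. If $r=n$, then $[\go g,X]=V^+$ and the orbit is open. If $r<n$, the orbit lies in the hypersurface where $(\ad X)^2:V^-\to V^+$ is not bijective.
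\end{proof}

\subsection{Quadratic forms}\label{sub-q}\hfill

If $\ell=1$, we fix a basis vector $X_i$ of each $V_{ii}$. In this subsection $\ell=1$ and $n\ge2$. We define a quadratic form $q_{ij}$ on the abelian algebra $\go g_{ij}$ by
$$\tfrac12(\ad Z)^2X_j=q_{ij}(Z)\,X_i .$$
By Lemma \ref{lem-irr} (2) these forms are all similar. So the group $S=\{s\in F^*\mid s\,q_{ij}\simeq q_{ij}\}$ does not depend on $i,j$.

\begin{lemma}\label{lem-q}
The form $q_{ij}$ is non degenerate, and its anisotropic part has dimension $e$. In particular $e\leq4$. One has $S=F^*$ if $e=0$ or $4$, and $S=F^{*2}$ if $e$ is odd. If $e=2$, then $S$ is the norm group of a quadratic extension.
\end{lemma}

\begin{proof}
Let $0\ne Z'\in\go g_{ij}$ and $0\neq Y\in\gt^{-\lambda_i}$. By $\go{sl}_2$-theory, $W=[[Z',X_j],Y]$ is a non zero element of $\go g_{ji}$. The Killing form $B$ puts $\go g_{ij}$ and $\go g_{ji}$ in duality, so $B([Z,[Z',X_j]],Y)=B(Z,W)\ne0$ for some $Z\in\go g_{ij}$. Thus $q_{ij}$ is non degenerate.

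Two root spaces $\go g^\alpha,\go g^\beta\subset\go g_{ij}$ are orthogonal unless $\alpha+\beta=\lambda_i-\lambda_j$. So $q_{ij}$ is the sum of a hyperbolic form and of its restriction to $\go g^{(\lambda_i-\lambda_j)/2}$, a space of dimension $e$. A non zero $Z$ in this space belongs to a triple whose semisimple element is $h_i-h_j$. As $X_j$ has weight $-2$, we get $q_{ij}(Z)\ne0$.

By Witt's theorem, $S$ is the group of similarity factors of this anisotropic part. For odd $e$ the discriminant gives $S=F^{*2}$. For $e=2$ or $4$, the anisotropic part is similar to the norm form $N$ of an algebra $C$, which is a quadratic field or $\HH$. Since $N$ is multiplicative and represents $1$, we have $S=N(C^*)$. For $C=\HH$ this is $F^*$, by (Q2).
\end{proof}

\begin{lemma}\label{lem-comp}
If $n\ge3$ and $e\in\{1,2,3\}$, then $d=e\le2$.
\end{lemma}

\begin{proof}
Let $Z\in\go g_{12}$ and $Z'\in\go g_{23}$. Then $[Z,X_3]=0$, and $W=[Z,Z']$ commutes with $Z$ and $Z'$. Hence $(\ad Z)^2(\ad Z')^2X_3=2(\ad W)^2X_3$, that is,
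$$q_{13}([Z,Z'])=q_{12}(Z)\,q_{23}(Z').$$
So $q_{13}\simeq c\,q_{23}$ for every non zero value $c$ of $q_{12}$. These values lie in one coset of $S$, hence in at most two square classes. By (Q2) $d\le2$, and $d-e$ is even.
\end{proof}

\subsection{Three families of matrix spaces}\hfill

The following algebras are graded by $H_0=\operatorname{diag}(I_n,-I_n)$. In each of them $V^+$ is a space of $n\times n$ matrices $B$, and $V_{ii}$ corresponds to the $i$-th diagonal entry.
\begin{itemize}
\item[(a)] $\gt=\go{sl}(2n,D)$, where $D$ is a central division algebra of degree $\delta>1$. Here $V^+=M(n,D)$, $\ell=\delta^2$ and $e=0$.
\item[(b)] $\gt=\go{sp}(2n,F)$. Here $V^+$ is the space of symmetric matrices over $D=F$, and $\ell=1$.
\item[(c)] $\gt$ is the Lie algebra of the hyperbolic hermitian form on $\HH^{2n}$. Here $V^+$ is the space of skew-hermitian matrices over $D=\HH$, and $\ell=3$. If $n\ge2$, then $d=e=4$.
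\end{itemize}

\begin{prop}\label{prop-models}
{\rm(1)} If $\ell=d=1$, then $\gt$ is in family {\rm(b)}. If $\ell>1$, it is in family {\rm(a)} or {\rm(c)}.

{\rm(2)} The group $G$ consists of the maps $B\mapsto gBg'^{-1}$ in family {\rm(a)}, and of the maps $B\mapsto t\,gBg^*$ in families {\rm(b)} and {\rm(c)}. Here $g,g'\in GL(n,D)$, $t\in F^*$, and $g^*$ is the conjugate transpose. The subgroup $L$ is obtained by taking $g,g'$ diagonal.
\end{prop}

\begin{proof}
(1) Let $\ell=d=1$. An element of $\go l$ which kills all the $X_i$ leaves each $q_{ij}$ invariant. So it kills the lines $\go g_{ij}$, hence it kills $V^+$, and it is zero. Thus $\go l=\go a^0$, and $\gt$ is split of type $C_n$.

Let $\ell>1$, and let $\omega$ be the highest root over $\overline F$. As $\ell$ is the multiplicity of the highest restricted root, some other root has the same restriction to $\go a$ as $\omega$. So $\omega-\alpha$ is a root for some simple root $\alpha$ which vanishes on $\go a$, that is, for a black vertex of the Satake--Tits diagram. By \cite{Ti}, Table II, black vertices occur over $F$ only for $\go{sl}(m,D)$, for the Lie algebras of hermitian forms over $\HH$, and in the following cases (numbering of \cite{Bou}).
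$$\begin{array}{c|c|c}
\text{type}&\text{the black vertices are among}&\omega-\alpha\text{ is a root only for}\\ \hline
{}^2A_{2m-1},\ m\ge2&\alpha_m&\alpha_1,\ \alpha_{2m-1}\\
B_m,\ m\ge3&\alpha_m&\alpha_2\\
D_m,\ m\ge4&\alpha_i\ (i\text{ odd}),\ \alpha_{m-1},\ \alpha_m&\alpha_2\\
E_6&\alpha_1,\ \alpha_3,\ \alpha_5,\ \alpha_6&\alpha_2\\
E_7&\alpha_2,\ \alpha_5,\ \alpha_7&\alpha_1
\end{array}$$
These five cases are therefore excluded.

It remains to identify the grading. It is defined by a simple root of $\St$ whose coefficient in the highest root is $1$. For $\go{sl}(m,D)$ this gives two diagonal blocks, which have the same size since $H_0=\sum h_i$. The system $C_n$ has exactly one such simple root. The system $BC_n$, which belongs to the non hyperbolic hermitian forms, has none.

(2) The formulas define a morphism from the algebraic group $GL_n(D)\times GL_n(D)$, or $\Gm\times GL_n(D)$, to $\mathbf G$. It is surjective on Lie algebras, hence surjective. Its kernel consists of the pairs of scalars $(c,c)$, or $(c^{-2},c)$, and is isomorphic to $\Gm$. By Hilbert's Theorem 90 the morphism is surjective on $F$-points.
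\end{proof}

By Lemma \ref{lem-q} and Proposition \ref{prop-models}, exactly one of the following cases occurs. They are the three Types of \cite{HR}.

\begin{definition}
The algebra $\gt$ is of Type I if $\ell$ is a square and $e\in\{0,4\}$, of Type II if $\ell=1$ and $e\in\{1,2,3\}$, and of Type III if $\ell=3$. We extend the definition of $S$ by setting $S=F^*$ in Type I and $S=F^{*2}$ in Type III.
\end{definition}

\subsection{The polynomials $\Delta_r$}\hfill

We define a form $\nu$ on each $V_{ii}$. If $\ell=1$, put $\nu(aX_i)=a$. If $\ell>1$, let $\nu$ be the reduced norm of $D$. We denote its degree by $\kappa$.

\begin{prop}\label{prop-delta}
There are an absolutely irreducible polynomial $\Delta_r$ on $V_r$ and a character $\chi_r$ of $Q_r$ such that
$$\Delta_r(x_1+\dots+x_r)=\nu(x_1)\cdots\nu(x_r),\qquad\Delta_r(gX)=\chi_r(g)\Delta_r(X).$$
The character $\chi_r$ is trivial on unipotent elements, and $\chi_r(Q_r)=\chi_r(L)$.
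\end{prop}

\begin{proof}
If $\ell>1$, the elements of $Q_r$ are given by block triangular matrices, and we take the reduced norm of $r\times r$ matrices.

Let $\ell=1$ and $X\in V_r$. Through the Killing form, $(\ad X)^2:V^-\to V_r$ is a symmetric bilinear form on the dual of $V_r$. Its determinant $f(X)$ satisfies $f(gX)=\det(g|_{V_r})^2f(X)$ for $g\in Q_r$. If $X=\sum a_iX_i$, the block belonging to $V_{ij}$ is proportional to $a_ia_j$. Hence
$$f(X)=c\,(a_1\cdots a_r)^m,\qquad m=2+(r-1)d,\quad c\ne0 .$$
On a Zariski open subset of $V_r$ containing $\cD_r$, successive eliminations bring $X$ to the form $\sum a_i(X)X_i$, where the $a_i$ are rational functions. They do not change $f$. So $\Delta_r=a_1\cdots a_r$ satisfies $c\,\Delta_r^m=f$. It is therefore a polynomial, and it is relatively invariant under $Q_r$. Any irreducible factor is relatively invariant under the connected group $\mathbf G_{\{1,\dots,r\}}$. Up to a scalar it is then a product of some of the $a_i$, and by Lemma \ref{lem-irr} (2) of all of them.

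A unipotent element has no eigenvalue other than $1$ on polynomials. Finally $Q_r$ is parabolic, as it contains $L$ and the $e^{\ad\go g_{ij}}$, $i<j$. By the Bruhat decomposition it is generated by unipotent elements and by the centralizer of $\go a$, which lies in $L$.
\end{proof}

In particular $\Delta_n$ is the fundamental relative invariant of $(G,V^+)$, and $\chi_n$ is its character.

\section{The $G$-orbits in $V^+$}\label{sec-orbits}

\subsection{The classification}\hfill

By Proposition \ref{prop-diag} we only have to compare elements of $\cD_r$. Put $S_r=\{t^{\kappa r}s\mid t\in F^*,\ s\in S\}$. Thus $S_r=F^*$ if $\gt$ is of Type II and $r$ is odd, and $S_r=S$ in all other cases.

\begin{theorem}\label{th-main}
Let $1\le r\le n$, and let $X=\sum x_i$ and $X'=\sum x'_i$ belong to $\cD_r$.
\begin{enumerate}
\item $X$ and $X'$ are $L$-conjugate if and only if there is $t\in F^*$ with $\nu(x'_i)\in t^\kappa\nu(x_i)S$ for all $i$. One has $\chi_r(L)=S_r$, and in particular $\chi_n(G)=S_n$.
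\item If $(\ell,d)\ne(1,1)$, then $X$ and $X'$ are $G$-conjugate if and only if $\Delta_r(X')\in\Delta_r(X)S_r$.
\item The orbits of rank $r$ are as follows.
\begin{itemize}
\item Type I: the single orbit $G\cD_r$.
\item Type II, $d\ge2$: the orbits of $X_1+\dots+X_{r-1}+vX_r$, for $v\in F^*/S_r$.
\item Type II, $d=1$: the similarity classes of quadratic forms of rank $r$. Representatives are obtained by adding planes $\langle1,-1\rangle$ to the forms of {\rm(Q3)}.
\item Type III: the $\nu(x_i)$ range over three square classes. Let $n_1,n_2,n_3$ count the entries of $X$ in each class. Their parities are a complete invariant of the orbit of $X$, both under $G$ and under $GL(n,\HH)$.
\end{itemize}
\item The number of orbits of rank $r$ is given by the table below. The open orbits are those with $r=n$.
\end{enumerate}
$$\begin{array}{l|c|c|c|c}
&r=1&r=2&r\ge3\text{ odd}&r\ge4\text{ even}\\ \hline
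\text{Type I}&1&1&1&1\\
\text{Type II, }e=1&1&4&2&5\\
\text{Type II, }e=2&1&2&1&2\\
\text{Type II, }e=3\ (\text{then }n=2)&1&4&&\\
\text{Type III}&3&4&4&4
\end{array}$$
\end{theorem}

The proof occupies the next three subsections. Once (1) is known, the condition in (2) is necessary: an element which carries $X$ to $X'$ lies in $Q_r$, and $\chi_r(Q_r)=\chi_r(L)=S_r$. So in (2) only sufficiency has to be proved.

\subsection{The action of $L$ in the case $\ell=1$}\label{sub-L}\hfill

The group $\mathbf L$ acts on the lines $V_{ii}$ through an $F$-morphism $\tau:\mathbf L\to\Gm^n$.

\begin{lemma}\label{lem-norm}
Let $K/F$ be a quadratic extension, and let $\gamma$ be a cocharacter of $\mathbf L$ defined over $K$. Then $N_{K/F}\big(\tau(\gamma(z))\big)\in\tau(L)$ for all $z\in K^*$.
\end{lemma}

\begin{proof}
A bar denotes conjugation in $K/F$. Let $\mathbf R$ be the parabolic $K$-subgroup of $\mathbf L$ defined by $\gamma$, and let $\mathbf U$ be its unipotent radical. Like every intersection of two parabolic subgroups, $\mathbf R\cap\overline{\mathbf R}$ contains a maximal torus of $\mathbf L$. Being defined over $F$, it contains such a torus $\mathbf T$ which is defined over $F$ (\cite{Bo}, 14.13 and 18.2).

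Some $\mathbf R(\overline F)$-conjugate $\gamma'$ of $\gamma$ takes its values in $\mathbf T$. Since $\gamma$ is central modulo $\mathbf U$, the cocharacters $\gamma$ and $\gamma'$ agree modulo $\mathbf U$. As $\mathbf T\to\mathbf R/\mathbf U$ is injective and defined over $K$, it follows that $\gamma'$ is defined over $K$. The torus being commutative, $\gamma'(z)\overline{\gamma'(z)}$ lies in $\mathbf T(F)\subset L$. It has the required image, because $\tau\circ\gamma'=\tau\circ\gamma$.
\end{proof}

\begin{prop}\label{prop-L}
One has $\tau(L)=\{(ts_1,\dots,ts_n)\mid t\in F^*,\ s_i\in S\}$.
\end{prop}

\begin{proof}
If $\tau(l)=(t_1,\dots,t_n)$, the definition of $q_{ij}$ gives $t_j\,q_{ij}(lZ)=t_i\,q_{ij}(Z)$. So $t_i/t_j\in S$.

Conversely, $\tau(t^{H_0/2})=(t,\dots,t)$. We may therefore assume $n\ge2$, and by symmetry it suffices to obtain $(s,1,\dots,1)$ for $s\in S$.

\smallskip
{\it Case $e$ odd.} Here $s=t^2$, and $t^{h_1}$ has the required image.

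\smallskip
{\it Case $e=0$.} By Lemma \ref{lem-peirce}, a root in the span of the $\lambda_i$ is of the form $\pm\lambda_i$ or $\frac12(\pm\lambda_i\pm\lambda_j)$, $i\neq j$. As $e=0$, only the $\pm\lambda_i$ occur. Now any basis of the subsystem of roots lying in a subspace extends to a basis of the whole root system (\cite{Bou}, Chap.~VI, \S1, no.~7, Prop.~24). So $\lambda_1,\dots,\lambda_n$ belong to a basis of $\St$. If $H$ is the fundamental coweight attached to $\lambda_1$, then $\tau(s^H)=(s,1,\dots,1)$.

\smallskip
{\it Case $e=2$ or $4$.} As in the proof of Lemma \ref{lem-q}, $s=N(z)$ for some $z\in C^*$. Choose a quadratic field $K\subset C$ containing $z$. The form $N$ becomes hyperbolic over $K$, and so does $q_{ij}$.

Extend the scalars to $K$ and enlarge $\go a\otimes K$ to a maximal split abelian subalgebra. The line $KX_i$ is the eigenspace of $h_i$ for its largest eigenvalue $2$. So it is again a root space, with coroot $h_i$. The root is long, since otherwise a longer root would take a value $\ge2$ at $h_i$. These $n$ roots are orthogonal, and they form a maximal family because $\sum h_i=H_0$. Thus section \ref{sec-structure} applies over $K$, with the same $\mathbf L$ and the same $q_{ij}$.

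By Lemma \ref{lem-q} we have $e=0$ over $K$. The preceding case gives a cocharacter $\gamma$ over $K$ with $\tau(\gamma(z))=(z,1,\dots,1)$, and Lemma \ref{lem-norm} gives $(s,1,\dots,1)\in\tau(L)$.
\end{proof}

This proves assertion (1) of Theorem \ref{th-main} for $\ell=1$.

\subsection{$G$-orbits in the case $\ell=1$}\label{sub-l1}\hfill

\begin{lemma}\label{lem-pivot}
If $d\neq1$, two elements $X,X'\in\cD_r$ with $\Delta_r(X)=\Delta_r(X')$ are $G$-conjugate.
\end{lemma}

\begin{proof}
Let $i<r$ and $j=i+1$, and let $a,b$ be the coefficients of $X_i,X_j$ in $X$. Take $t\in F^*$ and $Z\in\go g_{ij}$. The element $e^{t\ad Z}\,t^{h_i-h_j}$ fixes the other $X_s$. It sends $aX_i+bX_j$ to an element of $V_{\{i,j\}}$ whose component in $V_{ii}$ is $cX_i$, where
$$c=at^2+b\,q_{ij}(Z).$$
If $c\ne0$, elimination makes this element diagonal again. These operations preserve $\Delta_r$. So we can replace $(a,b)$ by $(c,ab/c)$ and leave the other entries unchanged.

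Now $c$ is a non degenerate quadratic form in $d+1\ge3$ variables. The restriction $t\ne0$ loses no non zero value, because square classes are open. By (Q2), $c$ takes every value in at least three of the four square classes. The same is true for $X'$, so we can give $X$ and $X'$ the same $i$-th entry. We do this for $i=1,\dots,r-1$ in turn. The last entries then agree, since $\Delta_r(X)=\Delta_r(X')$.
\end{proof}

Since $L$ multiplies $\Delta_r$ by arbitrary elements of $S_r$, assertion (2) follows, and with it (3) for $d\ne1$. There are then $[F^*:S_r]$ orbits of rank $r$. This is the number given in (4): we know $S$ from Lemma \ref{lem-q}, and if $e$ is odd and $d\neq 1$, then $n=2$ by Lemma \ref{lem-comp}.

If $d=1$, then $e=1$, and by Proposition \ref{prop-models} the orbits are the similarity classes of quadratic forms in $n$ variables. By Witt's theorem such a class is determined by its rank $r$ and by the similarity class of its anisotropic part. The latter can be any class in (Q3) whose dimension is at most $r$ and has the parity of $r$. This gives the numbers $1,4,2,5$, and Theorem \ref{th-main} is proved for $\ell=1$.

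\subsection{$G$-orbits in the case $\ell>1$}\hfill

Recall that over a $p$-adic field the reduced norm $D^*\to F^*$ is surjective (\cite{PR}, \S1.4). In family (a), left multiplication by diagonal matrices is transitive on $\cD_r$, and $\chi_r(L)=F^*$. This proves the theorem there.

Consider family (c). The entries $x_i$ are pure quaternions. We write $B\simeq B'$ if $B'=gBg^*$ for an invertible matrix $g$ over $\HH$.

\begin{lemma}\label{lem-quat}
Let $x,y$ be non zero pure quaternions such that $\nu(y)\in\nu(x)F^{*2}$. Then $x\simeq y$ and $\operatorname{diag}(x,y)\simeq J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
\end{lemma}

\begin{proof}
The $t\in F^*$ such that $tx\simeq x$ form a group. It contains the norms from $F(x)$, because $ax\bar a=\nu(a)x$ for $a\in F(x)$. Let $w\ne0$ be a pure quaternion which anticommutes with $x$. Then $wx\bar w=w^2x$, and $w^2\in F^*$ is not a norm from $F(x)$, because $\HH$ is a division algebra. By (Q1), $tx\simeq x$ for all $t\in F^*$.

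By hypothesis $y^2=(cx)^2$ with $c\in F^*$. The Skolem--Noether theorem gives $a\in\HH^*$ with $y=a(cx)a^{-1}=c\,\nu(a)^{-1}ax\bar a$. Hence $y\simeq x\simeq-x$. Acting by $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ and then by $\operatorname{diag}((2x)^{-1},1)$, we get $\operatorname{diag}(x,-x)\simeq\left(\begin{smallmatrix}0&2x\\2x&0\end{smallmatrix}\right)\simeq J$.
\end{proof}

The group $L$ acts by $x_i\mapsto t\,g_ix_i\bar g_i$, which multiplies $\nu(x_i)$ by $t^2\nu(g_i)^2$. With the lemma this gives (1).

The class of $-\nu(x_i)=x_i^2$ is not trivial, and by (Q2) it can be any of the three non trivial elements $c_1,c_2,c_3$ of $F^*/F^{*2}$. Modulo $2$, their only relation is $c_1c_2c_3=1$, which has odd length. So $r=n_1+n_2+n_3$ and the class $c_1^{n_1}c_2^{n_2}c_3^{n_3}$ of $(-1)^r\Delta_r(X)$ determine the parities of $n_1,n_2,n_3$. In particular these parities are invariants of the $G$-orbit.

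Conversely, group the entries of $X$ in pairs of the same class. By the lemma, $GL(n,\HH)$ carries $X$ to a direct sum of blocks $J$ and of one fixed entry from each class $c_j$ with $n_j$ odd. This matrix depends only on $r$ and on the parities, which proves (2) and (3). There are four triples of parities whose sum is $r$ modulo $2$. All of them occur, except $(1,1,1)$ when $r=1$. This gives (4) and completes the proof of Theorem \ref{th-main}.\qed

\begin{rem}
Two complements stated in \cite{HR} can be read off the theorem.

a) If $\ell=1$ and $n=2$, the condition in (1) for $r=2$ says that $\Delta_2(X')\in\Delta_2(X)S$. So $G$-conjugate elements of $\cD_2$ are $L$-conjugate.

b) By Lemma \ref{lem-irr}, the centralizer of $h_{r+1},\dots,h_n$ in $\gt$ is a regular graded Lie algebra with positive part $V_r$. It has the same spaces $V_{ij}$ and forms $q_{ij}$ for $i,j\le r$, so the theorem gives the same criteria for it. Hence two elements of rank $r$ in $V_r$ are conjugate under its group if and only if they are $G$-conjugate.
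\end{rem}

\begin{rem}
Our statement differs from that of \cite{HR} in two details. For $e=2$ the quadratic extension may be ramified, whereas Theorem 3.8.10 there takes it unramified. In Theorem 3.8.9 (2)(b) there, the value $v=u\pi$ should be $-u\pi$; the two agree when $-1$ is a square.
\end{rem}

\section{The $P$-orbits in $V^+$}\label{sec-P}

\subsection{The open orbits}\hfill

Let now $N$ denote the group generated by the $e^{\ad\go g_{ji}}$, $j>i$, and put $P=LN$. This is the minimal $\sigma$-split parabolic subgroup of \cite{HR}. We extend $\Delta_r$ to $V^+$ by projecting onto $V_r$ along the other $V_{ij}$. The extension is $N$-invariant: $e^{\ad\go g_{ji}}$ commutes with the projection if $j\le r$, and does not change the projection if $j>r$. On the dense open set $\mathcal O^+=\{\Delta_1\cdots\Delta_n\ne0\}$ we put $\nu_1=\Delta_1$, and $\nu_i=\Delta_i/\Delta_{i-1}$ for $i\ge2$.

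\begin{theorem}
The set $\mathcal O^+$ is the union of the open $P$-orbits. Two of its elements $X,X'$ are $P$-conjugate if and only if there is $t\in F^*$ with $\nu_i(X')\in t^\kappa\nu_i(X)S$ for all $i$. The number of open $P$-orbits is $1$ in Type I, $[F^*:S]^{n-1}$ in Type II, and $3^n$ in Type III.
\end{theorem}

\begin{proof}
If an element of $\mathcal O^+$ lies in $\cD_{i-1}+V_{\{i,\dots,n\}}$, its component in $V_{ii}$ is not zero, since $\Delta_i\ne0$. So successive eliminations give $\mathcal O^+=N\cD_n$. The functions $\nu_i$ are $N$-invariant, and $\nu_i(x_1+\dots+x_n)=\nu(x_i)$. The criterion and the count now follow from Theorem \ref{th-main} (1). These orbits are open because $S$ is open, and the complement of $\mathcal O^+$ has empty interior.
\end{proof}

\end{document}
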